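\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GIT}{\mathsf{GI}_{\mathsf{Tour}}}
\newcommand{\GAT}{\mathsf{GA}_{\mathsf{Tour}}}
\newcommand{\AUTT}{\mathsf{AUT}_{\mathsf{Tour}}}

\title{A short proof that tournament isomorphism reduces\\ to tournament asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper gives a short proof of Schweitzer's theorem that, with an oracle for asymmetry of tournaments, one can test isomorphism of tournaments and compute their automorphism groups in randomized polynomial time.

The idea is to ask for all isomorphisms within a whole family of tournaments. A single operation reduces this task to the same task for a family with the same vertices and more members. On $n$ vertices the operation can be applied at most $n/2$ times. This count takes the place of the five-case recursion of the original proof and of its running time analysis. The original technique for extracting characteristic subsets is replaced by cutting a sorted list of frequencies at its widest gap.
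\end{abstract}

\section{Introduction.}\label{sec:intro}

A tournament is an orientation of a complete graph, and it is \emph{asymmetric} if the identity is its only automorphism. We consider three problems on tournaments: deciding asymmetry ($\GAT$), deciding isomorphism ($\GIT$), and computing generators of the automorphism group ($\AUTT$). The first looks weaker than the other two, and for general graphs it is open whether isomorphism reduces to asymmetry. For tournaments, however, Schweitzer~\cite{Sch17} proved that $\GIT$ and $\AUTT$ both have randomized polynomial-time Turing reductions to $\GAT$, with one-sided error in the case of $\GIT$.

In this paper we give a simpler proof of both statements (Corollary~\ref{cor:main}). We keep Schweitzer's plan, which is to obtain an invariant partition by sampling automorphisms and then to exploit it with algorithms for solvable groups. The two long arguments with which he carries out this plan turn out to be avoidable.

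The first of them extracts a characteristic subset from a sampler over an unknown set. In the first part of the paper (Sections~\ref{sec:gadgets} and~\ref{sec:suborbits}) we instead run a deterministic search for an automorphism on randomly relabeled copies of the input. We count how often each vertex is mapped to each other vertex, and we keep the pairs above the widest gap in these counts. The analysis is one application of Hoeffding's inequality.

The second is a recursive algorithm with five cases, whose cost is bounded by a recurrence in two parameters. It compares the classes of the partition pair by pair, each time with a new recursive call on a gadget three times the size of a class. In the second part of the paper (Section~\ref{sec:split}) we put all tournaments that have to be compared into one family and partition them simultaneously. No tournament then has to be copied, however many others it is compared with. One vertex of each class goes to a quotient tournament, and the other vertices of the class go to its in- and its out-neighborhood. The algorithm thus becomes a loop that keeps cutting one fixed vertex set into more pieces. This is the main new point.

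Apart from Hoeffding's inequality and basic permutation group algorithms, we use only the solvability of groups of odd order and Luks's algorithm for solvable groups (Theorem~\ref{thm:luks}). The original proof relies on both as well. No statement from~\cite{Sch17} is assumed.

\subsection{Related work:}

\emph{(Tournament asymmetry)} The closest work is~\cite{Sch17}, which contains the only earlier proof of the theorem that we know of. Besides the overall plan, we take from it the triangle gadget, the way an automorphism is found at the last individualization before asymmetry, and the notion of invariant suborbits with certificates, built from frequently sampled pairs. Earlier, Arvind, Das, and Mukhopadhyay~\cite{ADM10} canonized tournaments with oracles for isomorphism and for canonization of asymmetric tournaments. The removal of colors by a gadget and the use of quotient tournaments go back to their paper.

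\emph{(Tournament isomorphism)} Splitting a tournament into the two neighborhoods of a vertex is the basis of the $n^{O(\log n)}$ algorithm of Babai and Luks~\cite{BL83}. Recent preprints announce the bound $n^{o(\log n)}$ for all graphs~\cite{CL26,HJ26}, but to our knowledge no polynomial bound is known for tournaments. Such bounds are known for tournaments of bounded twin width~\cite{GN26}, for those of bounded VC dimension~\cite{RS26}, and for every proper hereditary class~\cite{Neu26}. Our Lemma~\ref{lem:glue} is the standard wreath product argument of this area; see~\cite[Section~2]{RS26}.

\emph{(Randomization)} Random relabeling as a way to hide the names of vertices is familiar from the non-isomorphism protocol of Goldreich, Micali, and Wigderson~\cite{GMW91}. Cutting empirical frequencies at a threshold that is far from all of them is the idea behind the sampling theorem in~\cite{Sch17}, and also behind the reproducible heavy-hitters algorithm of Impagliazzo, Lei, Pitassi, and Sorrell~\cite{ILPS22}.

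\section{Automorphisms from asymmetry tests}\label{sec:gadgets}

We write $\Iso(X,Y)$ for the set of isomorphisms from $X$ to $Y$ and compose maps from right to left. Colors are always vertex colors, and isomorphisms have to preserve them. We begin by turning the answers of the oracle into explicit maps.

\begin{lemma}\label{lem:oracle}
With an oracle for $\GAT$, each of the following can be done in deterministic polynomial time.
\begin{enumerate}
\item Decide whether a colored tournament $X$ is asymmetric.
\item Compute $\Iso(X,Y)$ for colored tournaments $X$ and $Y$, provided $X$ is asymmetric.
\item For a tournament $T$ on $\{1,\dots,m\}$, compute an automorphism $\alpha(T)$ that is non-trivial unless $T$ is asymmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(Part 1)} Let $X$ have $m$ vertices and rename the colors so that they lie in $\{1,\dots,m\}$. Add vertices $z_1,\dots,z_{2m+1}$ with $z_i\to z_j$ for $i<j$. An old vertex of color $c$ sends an edge to $z_c$ and receives an edge from every other $z_j$. Now forget the colors. The vertices of in-degree less than $2m$ are exactly $z_1,\dots,z_{2m}$. They are linearly ordered by the edges, so every automorphism fixes each of them. It then also fixes $z_{2m+1}$, the only other vertex that sends no edge to any of them. Hence the automorphisms of the new tournament are the color-preserving automorphisms of $X$, extended by the identity, and one oracle call suffices.

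\emph{(Part 2)} We first decide whether $X\cong Y$. Using Part~1, we may assume that $Y$ is asymmetric too and that both have $m$ vertices. Take disjoint copies $Z_0,Z_1,Z_2$ of $X,X,Y$ and add all edges from $Z_i$ to $Z_{i+1}$, with indices modulo~$3$. In the resulting colored tournament $Z$, two vertices of the same copy have at least $m$ common out-neighbors, while two vertices of different copies have at most $m-1$. So every automorphism of $Z$ permutes the three copies, necessarily by a rotation. If the rotation is trivial, then so is the automorphism, because the copies are asymmetric. A non-trivial rotation occurs if and only if $X\cong Y$. Thus Part~1, applied to $Z$, decides whether $X\cong Y$.

If there is an isomorphism, it is unique. It maps $x$ to $y$ exactly if $X$ and $Y$ stay isomorphic when $x$ and $y$ receive the same new color. We test this for all $x$ and $y$.

\emph{(Part 3)} Let $T_i$ be $T$ with each vertex $j\le i$ colored $j$ and all other vertices colored~$0$. Find the least $i$ for which $T_i$ is asymmetric. If $i=0$, return the identity. Otherwise $T_{i-1}$ has a non-trivial automorphism, and this must move $i$ to some $w>i$. For this $w$, the tournament $T_i$ is isomorphic to the one obtained from $T_{i-1}$ by giving $w$ the color $i$. Try all $w>i$ using Part~2 and return the first isomorphism found. It is an automorphism of $T$ that moves $i$.
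\end{proof}

\section{Invariant suborbits from random relabelings}\label{sec:suborbits}

A \emph{family} $\F$ is a set of uncolored tournaments, its \emph{members}, whose vertex sets are non-empty and pairwise disjoint. The union of these sets is denoted by $V(\F)$. A \emph{system of suborbits} for $\F$ consists of a partition $\pi_T$ of $V(T)$ for every $T\in\F$, and of a set of \emph{certificates} $\Phi_C\subseteq\Aut(T[C])$ for every class $C\in\pi_T$, such that
\begin{enumerate}
\item[(S1)] for all $T,T'\in\F$, equal or not, every isomorphism from $T$ to $T'$ maps $\pi_T$ to $\pi_{T'}$,
\item[(S2)] for every class $C$, the group $\langle\Phi_C\rangle$ is transitive on $C$, and
\item[(S3)] some class of some member has more than one vertex.
\end{enumerate}

\begin{lemma}\label{lem:suborbits}
Let $\F$ be a family on $n$ vertices whose members are not all asymmetric, and let $0<\varepsilon<1$. With an oracle for $\GAT$, a system of suborbits for $\F$ can be computed with probability at least $1-\varepsilon$ in time polynomial in $n$ and $\log(1/\varepsilon)$.
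\end{lemma}

\begin{proof}
\emph{(Description of the algorithm)} A \emph{sample} is a permutation $g$ of $V(\F)$ obtained as follows. For every member $T$ choose a uniformly random bijection\footnote{If only fair coins are available, use rejection sampling with a cut-off. This adds an exponentially small error.} $\lambda\colon V(T)\to\{1,\dots,|V(T)|\}$, and let $g$ act on $T$ as the automorphism
\[\lambda^{-1}\circ\alpha(\lambda(T))\circ\lambda .\]
Here $\lambda(T)$ is the relabeled tournament and $\alpha$ is the function from Lemma~\ref{lem:oracle}.

Draw $N=\lceil 2n^8\ln(2n^2/\varepsilon)\rceil$ independent samples. For distinct $u,w\in V(\F)$ let $f(u,w)$ be the fraction of samples that map $u$ to $w$. No sample is the identity, so these fewer than $n^2$ numbers sum to at least $1$, and the largest is at least $n^{-2}$. Sort them, together with the number~$0$, and let $a<b$ be consecutive values with the largest difference. Then $b-a\ge n^{-4}$. Put
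\[E=\{(u,w)\mid f(u,w)\ge b\}.\]
The classes are the connected components of $(V(\F),E)$, ignoring directions. As $b>0$, every pair in $E$ is realized by a sample, so each class lies within one member. The set $\Phi_C$ consists of the restrictions to $C$ of those samples that map $C$ onto itself. Since $E\neq\emptyset$, we have~(S3).

\emph{(Invariance)} Let $p(u,w)$ be the probability that a sample maps $u$ to $w$. Hoeffding's inequality~\cite{Hoe63} says that the mean of $N$ independent $\{0,1\}$-valued variables deviates from its expectation by $t$ or more with probability at most $2e^{-2Nt^2}$. For $t=n^{-4}/2$ this is at most $\varepsilon/n^2$. So with probability at least $1-\varepsilon$ we have
\begin{equation}\label{eq:close}
|f(u,w)-p(u,w)|<n^{-4}/2\qquad\text{for all }u\ne w,
\end{equation}
and we assume this from now on.

Let $\varphi$ be an isomorphism between members $T$ and $T'$. If $\lambda'$ is a uniformly random labeling of $T'$, then $\lambda'\varphi$ is a uniformly random labeling of $T$, and the two give the same relabeled tournament. Hence if $\lambda'$ yields the automorphism $h$ of $T'$, then $\lambda'\varphi$ yields the automorphism $\varphi^{-1}h\varphi$ of $T$. It follows that $p(u,w)=p(\varphi(u),\varphi(w))$ for all $u,w\in V(T)$. If $(u,w)\in E$, then \eqref{eq:close} gives
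\[f(\varphi(u),\varphi(w))>f(u,w)-n^{-4}\ge b-n^{-4}\ge a.\]
No value of $f$ lies strictly between $a$ and $b$, so $(\varphi(u),\varphi(w))\in E$. The same holds for $\varphi^{-1}$. Thus $\varphi$ maps components onto components, which is~(S1).

\emph{(Transitivity)} Let $(u,w)\in E$ lie in the class $C\in\pi_T$. Some sample maps $u$ to $w$. By (S1) it permutes the classes of $\pi_T$, so it maps $C$ onto itself. Therefore $u$ and $w$ lie in the same orbit of $\langle\Phi_C\rangle$. Since $C$ is connected, (S2) follows.
\end{proof}

\section{Computing all isomorphisms by splitting a family}\label{sec:split}

An \emph{odd coset} is a set of bijections from a set $V$ to a set $V'$ that is empty or has the form $\psi\Gamma$, where $\Gamma$ is a permutation group of odd order on $V$. It is represented by $\psi$ and generators of $\Gamma$. Any generating set can be reduced to at most $|V|^2$ elements in polynomial time~\cite{FHL80}, and we always do so. A tournament has no automorphism of order~$2$, since such a map would reverse an edge. Hence $\Iso(T,T')$ is an odd coset for all tournaments $T$ and $T'$.

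Groups of odd order are solvable~\cite{FT63}. The following is therefore a special case of the algorithm for solvable groups.

\begin{theorem}[Luks~\cite{Luk82}, Babai and Luks~{\cite[Section~3]{BL83}}]\label{thm:luks}
Given colored directed graphs $X$ and $Y$ and an odd coset $K$ of bijections from $V(X)$ to $V(Y)$, the odd coset $K\cap\Iso(X,Y)$ can be computed in polynomial time.
\end{theorem}

We use it to assemble isomorphisms from their restrictions to the classes of a partition.

\begin{lemma}\label{lem:glue}
Suppose we are given tournaments $T$ and $T'$ with vertex partitions $\pi$ and $\pi'$, an odd coset $K$ of bijections from $\pi$ to $\pi'$, and $\Iso(X,Y)$ for all $X,Y\in\{T[C]\mid C\in\pi\}\cup\{T'[D]\mid D\in\pi'\}$. Then the isomorphisms from $T$ to $T'$ that map $\pi$ to $\pi'$ and induce an element of $K$ form an odd coset that can be computed in polynomial time.
\end{lemma}

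\begin{proof}
Color every class with the isomorphism type of the tournament it induces. Only color-preserving elements of $K$ can be induced by isomorphisms. We compute these elements by applying Theorem~\ref{thm:luks} to the edgeless graphs on $\pi$ and $\pi'$. If there are none, the answer is empty. Otherwise they form an odd coset $\kappa\Delta$. Any color-preserving bijection $\delta$ from $\pi$ to $\pi$ or to $\pi'$ can be lifted to a bijection $\widehat\delta$ of vertices, by choosing for every $C\in\pi$ an isomorphism from the tournament on $C$ to the one on $\delta(C)$.

Let $\Gamma$ be the group of all permutations of $V(T)$ that induce an element of $\Delta$ on $\pi$ and map each $T[C]$ isomorphically onto its image. The homomorphism $\Gamma\to\Delta$ is onto and has kernel $\prod_{C\in\pi}\Aut(T[C])$. So $\Gamma$ has odd order, and it is generated by lifts of the generators of $\Delta$ together with the generators of the groups $\Aut(T[C])$, extended by the identity. An isomorphism $\varphi$ from $T$ to $T'$ induces an element of $\kappa\Delta$ if and only if $\widehat\kappa^{-1}\varphi\in\Gamma$. Thus the answer is $\widehat\kappa\Gamma\cap\Iso(T,T')$, which Theorem~\ref{thm:luks} computes.
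\end{proof}

We now define the operation on which the algorithm rests. Fix a system of suborbits for a family $\F$. In every class $C\in\pi_T$ choose an arbitrary \emph{root} $r_C$, and let $C^+$ and $C^-$ be the sets of its out- and in-neighbors within $C$. By (S2) all vertices of $T[C]$ have the same out-degree, so
\[|C^+|=|C^-|=(|C|-1)/2.\]
In particular all classes have odd size, and so the number of edges between two classes of $\pi_T$ is odd. The majority directions therefore define a tournament $T/\pi_T$ on the classes, the \emph{quotient}. We name its vertices by the roots of the classes. The \emph{split} of $\F$ is the family
\[\F^*=\{\,T/\pi_T\mid T\in\F\,\}\ \cup\ \{\,T[C^+],\,T[C^-]\mid T\in\F,\ C\in\pi_T,\ |C|>1\,\}.\]
Every vertex is either a root or lies in exactly one of the sets $C^+$ and $C^-$. Together with (S3) this gives
\begin{equation}\label{eq:count}
V(\F^*)=V(\F)\qquad\text{and}\qquad|\F^*|\ge|\F|+2.
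\end{equation}

The \emph{solution} of a family is the list of the cosets $\Iso(T,T')$ for all members $T$ and $T'$, equal or not.

\begin{lemma}\label{lem:split}
Given a family $\F$, a system of suborbits with roots, and the solution of $\F^*$, the solution of $\F$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
\emph{(Classes)} We first compute $\Iso(T[C],T'[D])$ for all $T,T'\in\F$, $C\in\pi_T$ and $D\in\pi_{T'}$. This is trivial unless $|C|=|D|>1$. In that case apply Lemma~\ref{lem:glue} to $T[C]$ and $T'[D]$, with $K$ consisting of the single bijection
\[\{r_C\}\mapsto\{r_D\},\qquad C^+\mapsto D^+,\qquad C^-\mapsto D^-.\]
Each of these six sets is a singleton or induces a member of $\F^*$, so the isomorphisms among them are known. We obtain the set $I$ of all isomorphisms from $T[C]$ to $T'[D]$ that map $r_C$ to $r_D$. By (S2), for every $\varphi\in\Iso(T[C],T'[D])$ there is a $\gamma\in\langle\Phi_C\rangle$ with $\varphi\gamma\in I$. Hence $\Iso(T[C],T'[D])$ is empty if $I$ is empty, and it equals $\psi\langle\Delta\cup\Phi_C\rangle$ if $I=\psi\Delta$.

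\emph{(Members)} Let $T,T'\in\F$. By (S1), every isomorphism from $T$ to $T'$ maps $\pi_T$ to $\pi_{T'}$. It preserves majorities, so it induces an element of $K=\Iso(T/\pi_T,T'/\pi_{T'})$. This coset is part of the solution of $\F^*$, and we have just computed the isomorphisms between the classes. So Lemma~\ref{lem:glue} yields $\Iso(T,T')$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $\F$ be a family on $n$ vertices and let $0<\varepsilon<1$. With an oracle for $\GAT$, the solution of $\F$ can be computed with probability at least $1-\varepsilon$ in time polynomial in $n$ and $\log(1/\varepsilon)$.
\end{theorem}

\begin{algorithm}
\caption{Solving a family of tournaments with an asymmetry oracle}\label{alg:main}
\begin{algorithmic}[1]
\STATE $\F_0\leftarrow\F$ and $k\leftarrow 0$
\WHILE{some member of $\F_k$ is not asymmetric}
\STATE Compute a system of suborbits for $\F_k$ with error at most $\varepsilon/n$. \COMMENT{Lemma~\ref{lem:suborbits}}
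\STATE $\F_{k+1}\leftarrow\F_k^*$ and $k\leftarrow k+1$
\ENDWHILE
\STATE Compute the solution of $\F_k$. \COMMENT{Lemma~\ref{lem:oracle}, Part 2}
\STATE Compute the solutions of $\F_{k-1},\dots,\F_0$, in this order. \COMMENT{Lemma~\ref{lem:split}}
\end{algorithmic}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{alg:main}. A family on $n$ vertices has at most $n$ members. So by \eqref{eq:count}, as long as the calls to Lemma~\ref{lem:suborbits} succeed, there are at most $n/2$ of them. Hence with probability at least $1-\varepsilon$ all calls succeed. In that event the output is correct and the running time is polynomial, by Lemmas~\ref{lem:oracle}, \ref{lem:suborbits} and~\ref{lem:split}. We abort any run that exceeds this time bound or reaches a step that cannot be carried out.
\end{proof}

Schweitzer's theorem is the case of a family with one or two members.

\begin{corollary}[Schweitzer~\cite{Sch17}]\label{cor:main}
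\leavevmode
\begin{enumerate}
\item Tournament isomorphism reduces to tournament asymmetry by a randomized polynomial-time Turing reduction with one-sided error (i.e., $\GIT\le^p_{r,T}\GAT$).
\item Computing generators for the automorphism group of a tournament reduces to tournament asymmetry by a randomized polynomial-time Turing reduction (i.e., $\AUTT\le^p_{r,T}\GAT$).
\end{enumerate}
On inputs with $n$ vertices, both reductions err with probability at most $2^{-n}$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:family} with $\varepsilon=2^{-n}$. For the first part, let the family consist of disjoint copies of the two inputs, and accept only if a map between them is returned and is verified to be an isomorphism. Non-isomorphic inputs are then never accepted. For the second part, use the family $\{T\}$. If $\Iso(T,T)=\psi\Gamma$, then $\Gamma=\Aut(T)$, and we return its generators.
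\end{proof}

The corollary extends to colored tournaments: compute the isomorphisms without regard to colors and then apply Theorem~\ref{thm:luks} once more.

\section{Discussion and open problems}\label{sec:open}

Our reduction is still randomized, so the question from~\cite{Sch17} whether there is a deterministic one remains open. Random choices occur only in Lemma~\ref{lem:suborbits}, and Section~\ref{sec:split} asks little of that lemma. It is enough that one class in the entire family is not a singleton. Moreover, the certificates need not extend to automorphisms of the member that contains their class. Can a system with properties (S1)--(S3) be found deterministically, or at least without error?

For other classes of structures, the proof of Lemma~\ref{lem:suborbits} goes through whenever one can find a non-trivial automorphism of every structure that has one. The split is more particular to tournaments. It uses that quotients and neighborhoods are again tournaments, so that every group that arises has odd order. It would be interesting to know which other classes admit an operation that satisfies both \eqref{eq:count} and Lemma~\ref{lem:split}.

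\begin{thebibliography}{99}

\bibitem{ADM10}
V.~Arvind, B.~Das, and P.~Mukhopadhyay.
Isomorphism and canonization of tournaments and hypertournaments.
\emph{J. Comput. Syst. Sci.}, 76(7):509--523, 2010.

\bibitem{BL83}
L.~Babai and E.~M. Luks.
Canonical labeling of graphs.
In \emph{Proc. STOC}, pages 171--183, 1983.

\bibitem{CL26}
Chen and Li.
Graph isomorphism in $2^{o(\log^2 n)}$ time via common extensions of local bijections.
arXiv:2612.35979, 2026.

\bibitem{FT63}
W.~Feit and J.~G. Thompson.
Solvability of groups of odd order.
\emph{Pacific J. Math.}, 13:775--1029, 1963.

\bibitem{FHL80}
M.~Furst, J.~Hopcroft, and E.~M. Luks.
Polynomial-time algorithms for permutation groups.
In \emph{Proc. FOCS}, pages 36--41, 1980.

\bibitem{GMW91}
O.~Goldreich, S.~Micali, and A.~Wigderson.
Proofs that yield nothing but their validity or all languages in NP have zero-knowledge proof systems.
\emph{J. ACM}, 38(3), 1991.

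\bibitem{GN26}
M.~Grohe and D.~Neuen.
Isomorphism for tournaments of small twin width.
\emph{TheoretiCS}, 2026. arXiv:2312.02048.

\bibitem{HJ26}
M.~T. Hajiaghayi and M.~JafariRaviz.
Deterministic graph isomorphism in $n^{o(\log n)}$ time.
arXiv:2612.39483, 2026.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{ILPS22}
R.~Impagliazzo, R.~Lei, T.~Pitassi, and J.~Sorrell.
Reproducibility in learning.
In \emph{Proc. STOC}, 2022. arXiv:2201.08430.

\bibitem{Luk82}
E.~M. Luks.
Isomorphism of graphs of bounded valence can be tested in polynomial time.
\emph{J. Comput. Syst. Sci.}, 25(1):42--65, 1982.

\bibitem{Neu26}
D.~Neuen.
FPT isomorphism test for $F$-free tournaments.
arXiv:2609.24804, 2026.

\bibitem{RS26}
S.~Ra{\ss}mann and P.~Schweitzer.
Isomorphism of tournaments with bounded VC dimension.
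arXiv:2608.14486, 2026.

\bibitem{Sch17}
P.~Schweitzer.
A polynomial-time randomized reduction from tournament isomorphism to tournament asymmetry.
In \emph{Proc. ICALP}, LIPIcs 80, Article 66, 2017. arXiv:1704.08529.

\end{thebibliography}

\end{document}
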